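\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\Gr}{Gr}
\def\MR{{\mathcal R}}
\def\MF{{\mathcal F}}
\def\MJ{{\mathcal J}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Problem}[Theorem]{Problem}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{Powers of ideals of maximal minors of sparse matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the conjecture that the Rees algebra and the fiber ring of the ideal of maximal minors of a sparse $m\times n$ matrix are normal, Cohen-Macaulay and Koszul. It is true for $m\leq 3$ and false for every $m\geq 4.$
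\end{abstract}

\subjclass[2020]{13A30, 13C40, 13P10, 14M15}
\keywords{Sparse matrices, maximal minors, Rees algebras, Sagbi bases, Koszul algebras}

\maketitle

\section*{Introduction}

A matrix is called \emph{sparse} if its nonzero entries are distinct variables. The study of the determinantal ideals of such matrices goes back to Giusti and Merle \cite{GM}. Boocher \cite{Bo} showed that the maximal minors behave much as in the generic case, wherever the zeros are placed: they form a universal Gr\"obner basis, and the ideal $I$ which they generate has a linear resolution.

It is natural to ask whether the same is true of the powers of $I.$ For a generic matrix, the Rees algebra $\MR(I)$ and the fiber ring $\MF(I)$ are normal, Cohen-Macaulay and Koszul, and $I$ is of fiber type; see \cite{BCV,BV,EH}. Celikbas, Dufresne, Fouli, Gorla, Lin, Polini and Swanson \cite{CDF} proved all this for sparse matrices with two rows. They also treated zero patterns of a special shape, for which each nonzero maximal minor has a nonzero diagonal term. In the introduction of \cite{CDF} they conjectured that normality, Cohen-Macaulayness and Koszulness hold for all sparse matrices. Related positive results are known for matrices of linear forms which satisfy height conditions \cite{BCV} or have two rows \cite{RS}. To our knowledge, the conjecture has remained open for every number of rows $m\geq 3.$

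We prove that, over any field, the conjecture holds for all sparse matrices with $m$ rows if and only if $m\leq 3.$ Moreover, for $m\geq 7,$ each of the three properties can fail for each of the two algebras.
\medskip

Our starting point is the work of Ene, Rinaldo and Terai \cite{ERT} on the powers of binomial edge ideals of closed graphs. There, a suitable labeling of the columns turns the lexicographic initial ideal into the edge ideal of a well behaved bipartite graph. The quadratic relations of the edge ring are lifted by Pl\"ucker identities, and the Sagbi deformation of Conca, Herzog and Valla \cite{CHV} gives information on all the powers at once. Sagbi deformation to a bipartite graph is also the method of \cite{CDF}.

In Section~\ref{S:Three} we carry out this plan for three rows, with a $3$--partite hypergraph in place of the bipartite graph. The new difficulty is that, in general, no labeling makes all the initial terms diagonal. We find a labeling for which they are of only three types, construct a quadratic Gr\"obner basis for the Rees algebra of $\ini_<(I),$ and show that it lifts. This proves the conjecture for $m=3$ (Theorem~\ref{thm:three}). It also follows that $I^k$ and $(\ini_<(I))^k$ have linear resolutions and the same Betti numbers. Geometrically, the columns are points in special position with respect to a triangle. The degenerations of triangles were studied, by other methods, by van der Kallen and Magyar \cite{KM}.

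In Section~\ref{S:Eq} we turn to the counterexamples. The obstruction found in \cite{ERT} is the net, a triangle with a whisker at each vertex. In a similar spirit, we attach whiskers to the rows of a matrix, that is, columns with a single nonzero entry. Theorem~\ref{thm:four} gives a $4\times 6$ matrix for which $\MR(I)$ is not Koszul, $I$ is not of fiber type, and $I^2$ is not linearly presented. The cause is a cross-ratio, as for the degenerations of tetrahedra; compare \cite{Ma}. Theorem~\ref{thm:catalan} shows that $\MF(I)$ need not be Koszul either, and that the degrees of its equations can be exponential in $m.$

In Section~\ref{S:CM} we give a $6\times 10$ matrix for which $\MR(I)$ and $\MF(I)$ are neither normal nor Cohen-Macaulay. It encodes the classical fact that four general lines in $\mathbb P^3$ have two common transversals. Some questions which we leave open are collected in Section~\ref{S:Open}.

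\section{Preliminaries}
\label{S:Prelim}

Let $K$ be a field and $X$ a sparse $m\times n$ matrix of rank $m.$ Let $S$ be the polynomial ring over $K$ in the nonzero entries of $X,$ and let $I=I_m(X).$ The nonzero maximal minors $\Delta$ have different degrees in the grading by columns, so they generate $I$ minimally. We set
\[
\MR(I)=S[\Delta t:\Delta]\subset S[t],\qquad \MF(I)=K[\Delta t:\Delta]\subset \MR(I).
\]
Let $P=S[T_\Delta:\Delta],$ and let $\MJ$ be the kernel of the map $P\to \MR(I),$ $T_\Delta\mapsto \Delta t.$ We give bidegree $(1,0)$ to the variables of $S$ and bidegree $(0,1)$ to the $T_\Delta.$ Then $\MJ$ is bihomogeneous, and $\MF(I)$ is the part of $\MR(I)$ of bidegrees $(0,\ast).$ In particular, $\MF(I)$ is an algebra retract of $\MR(I).$ The Koszul property refers to the total degree. The ideal $I$ is of \emph{fiber type} if $\MJ$ is generated in bidegrees $(\ast,1)$ and $(0,\ast).$

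\begin{Theorem}\cite{Bo}\label{th:boocher}
The nonzero maximal minors of $X$ form a Gr\"obner basis of $I$ for every monomial order, and $I$ has a linear resolution.
\end{Theorem}

Let $g_1,\ldots,g_s$ be polynomials which are monic for a monomial order $<.$ Set $A=K[g_1,\ldots,g_s]$ and $B=K[\ini_<g_1,\ldots,\ini_<g_s].$ We say that a binomial $T^a-T^b$ in the toric ideal of $B$ \emph{lifts} if $g^a-g^b$ is a $K$--linear combination of products $g^c$ with $\ini_<(g^c)<\ini_<(g^a).$ Such an expression is a relation of $A,$ called a lift of the binomial.

\begin{Theorem}\cite[Sections 1 and 2]{CHV}\label{th:sagbi}
Suppose that the toric ideal of $B$ has a Gr\"obner basis of binomials which lift. Then:
\begin{itemize}
\item[\emph{(a)}] $g_1,\ldots,g_s$ is a Sagbi basis of $A,$ that is, $\ini_<(A)=B.$
\item[\emph{(b)}] The lifts form a Gr\"obner basis of the defining ideal of $A$ for a suitable monomial order.
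\item[\emph{(c)}] If $B$ is normal, then $A$ is normal and Cohen-Macaulay. In this case $A$ has rational singularities in characteristic zero and is $F$--rational in positive characteristic.
\end{itemize}
\end{Theorem}

We will also use two standard facts. An algebra defined by a Gr\"obner basis of quadrics is Koszul, and a standard graded toric ring whose ideal has a squarefree initial ideal is normal \cite[Proposition 13.15]{St}.

\begin{Remark}\label{rem:pad}
Let $y$ be a new variable and $X'=\left(\begin{smallmatrix}X&0\\0&y\end{smallmatrix}\right).$ Then $I_{m+1}(X')=yI\,S[y]$ has Rees algebra isomorphic to $\MR(I)[y]$ and fiber ring isomorphic to $\MF(I).$ Hence each of our counterexamples gives one for every larger number of rows.
\end{Remark}

\section{Matrices with three rows}
\label{S:Three}

Let $X$ be a sparse $3\times n$ matrix with rows $(x_i),$ $(y_i),$ $(z_i),$ where each entry is a variable or zero. We may assume that no column is zero. For $\emptyset\neq U\subseteq\{1,2,3\},$ let $N_U$ be the set of columns whose nonzero entries lie exactly in the rows of $U.$ We label the columns so that
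\begin{equation}\label{eq:label}
N_1<N_{12}<N_{123}<N_{23}<N_{13}<N_3<N_2.
\end{equation}
Let $<$ be the lexicographic order on $S$ induced by
\[
x_1>\cdots>x_n>y_1>\cdots>y_n>z_1>\cdots>z_n,
\]
with the zero entries omitted. We extend it to $S[t]$ by comparing the exponents of $t$ first, and we choose the sign of each nonzero minor so that it is monic.

\begin{Theorem}\label{thm:three}
Let $X$ be a sparse $3\times n$ matrix, labeled as in \eqref{eq:label}, and let $I=I_3(X).$ Then the following hold:
\begin{itemize}
\item[\emph{(a)}] The natural generators of $\MR(I)$ and $\MF(I)$ are Sagbi bases. In particular, $\ini_<(I^k)=(\ini_<(I))^k$ for all $k\geq 1.$
\item[\emph{(b)}] $\MR(I)$ and $\MF(I)$ are defined by Gr\"obner bases of quadrics. Hence they are Koszul, and $I$ is of fiber type.
\item[\emph{(c)}] $\MR(I)$ and $\MF(I)$ are normal and Cohen-Macaulay. They have rational singularities in characteristic zero and are $F$--rational in positive characteristic.
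\end{itemize}
\end{Theorem}

The proof rests on three lemmas. The first one describes $\ini_<(I).$ Set $\beta=|N_1|+|N_{12}|+|N_{123}|.$ Among the pairs $(i,k)$ with $x_iz_k\neq 0$ we single out three types, and we attach to each a number $\ell(i,k)$:
\[
\begin{array}{lll}
\text{type }0:\quad & i\notin N_{13},\ i<k, & \ell(i,k)=i,\\
\text{type }1: & i\in N_{13},\ k\in N_{23},\qquad & \ell(i,k)=\beta,\\
\text{type }2: & i\in N_{13},\ i<k, & \ell(i,k)=0.
\end{array}
\]
A triple $(i,j,k)$ is \emph{admissible} if $(i,k)$ has one of these types, $y_j\neq 0,$ and
\begin{equation}\label{eq:adm}
j\in N_2\quad\text{or}\quad \ell(i,k)<j<k.
\end{equation}
We call $(i,k)$ the \emph{outer pair} of the triple, and its type is the type of the triple. In type $2$ we have $k\in N_{13}\cup N_3,$ and (\ref{eq:adm}) holds for every $j$ with $y_j\neq 0.$ In types $0$ and $1$ we have $\ell(i,k)=\min\{i,\beta\}<k.$

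\begin{Lemma}\label{lm:initial}
The initial monomials of the nonzero maximal minors of $X$ are exactly the monomials $x_iy_jz_k$ with $(i,j,k)$ admissible.
\end{Lemma}

\begin{proof}
Let $\Delta\neq 0$ be the minor on the columns $p<q<s.$

\emph{Case 1.} Let $s\in N_2.$ Then $q\notin N_2$ and $\Delta=\pm y_s(x_pz_q-x_qz_p).$ If $x_pz_q\neq0,$ the initial monomial gives the triple $(p,s,q),$ of type $0$ or $2.$ Otherwise $x_qz_p\neq 0.$ By (\ref{eq:label}) this forces $z_q\neq 0,$ hence $x_p=0,$ $p\in N_{23}$ and $q\in N_{13}.$ We get the triple $(q,s,p),$ of type $1.$

\emph{Case 2.} Let $s\notin N_2.$ Then $z_s\neq 0,$ since otherwise $z_p=z_q=z_s=0.$ If $x_py_q\neq 0,$ we get $(p,q,s),$ of type $0.$ If $y_q=0,$ then $q,s\in N_{13}\cup N_3,$ because $p,q\in N_1$ would give $\Delta=0.$ Thus $\Delta=y_p(x_qz_s-x_sz_q)$ with $q\in N_{13},$ and we get $(q,p,s),$ of type $2.$ If $y_q\neq 0$ and $x_p=0,$ then $p,q\in N_{23}.$ Thus $\Delta=x_s(y_pz_q-y_qz_p)$ with $s\in N_{13},$ and we get $(s,p,q),$ of type $1.$

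Conversely, every admissible triple occurs in one of these cases.
\end{proof}

We write $\Delta_\tau$ and $T_\tau$ for the minor and the variable attached to an admissible triple $\tau.$ By Theorem~\ref{th:boocher}, $\MR(\ini_<(I))$ is the image of the $S$--algebra map
\[
\psi:P\to S[t],\qquad \psi(T_{(i,j,k)})=x_iy_jz_kt.
\]
We view a monomial of $P$ as a multiset of admissible triples together with a multiset of variables of $S,$ which we call \emph{loose}. A \emph{move} is one of the following operations, provided that the resulting triples are admissible.
\begin{itemize}
\item[(M0)] Exchange an entry of a triple with a loose variable from the same row.
\item[(M1)] Exchange the entries in one position between two triples of type $0.$
\item[(M2)] Exchange the $r$th entry of a triple of type $r\in\{1,2\}$ with the $r$th entry of another triple.
\item[(M3)] Exchange another entry of a triple of type $r\in\{1,2\}$ with the corresponding entry of a second triple, so that the first triple keeps its type.
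\end{itemize}
Each move gives a quadratic binomial in $\ker\psi.$

\begin{Lemma}\label{lm:GB}
The binomials of the moves form a Gr\"obner basis of $\ker\psi$ for a suitable monomial order, and their initial monomials are squarefree.
\end{Lemma}

\begin{proof}
Both terms of the binomial of a nontrivial move are squarefree. Order the outer pairs $(i,k)$ first by $k$ and then by $i,$ and let $\rho$ be a positive function on them which is strictly decreasing for this order. For a monomial of $P,$ let $w_1$ be minus the number of its triples of type $2,$ and let
\[
w_2=\sum_{\text{type }2}(i+k),\quad w_3=\sum(i-k),\quad w_4=-\sum ik,\quad w_5=\sum\rho(i,k)\,j.
\]
The last three sums run over all its triples $(i,j,k).$ We compare monomials by degree, then by $w_1,\ldots,w_5$ in turn, and finally by any monomial order. Call a monomial \emph{reduced} if no move makes it smaller. We have to show that two reduced monomials $\mu,\mu'$ with $\psi(\mu)=\psi(\mu')$ are equal. They have the same number of triples, and the same multisets of $x$--indices, $y$--indices and $z$--indices.

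A reduced monomial has the following two properties.
\begin{itemize}
\item[(i)] If $x_{i'}$ is loose and $(i,j,k)$ has type $0$ or $1,$ then $i'\geq i.$
\item[(ii)] If $z_{k'}$ is loose and $(i,j,k)$ has type $0,$ then $k'\leq k.$ The same holds for type $1$ if $k'\in N_{23}.$
\end{itemize}
Indeed, otherwise a move (M0) produces an admissible triple of type $0$ or $1.$ It keeps $w_1,w_2$ and lowers $w_3.$
\smallskip

\emph{Step 1. The outer pairs of type $2$ are chosen greedily.} If $\mu$ had outer pairs $(i,k),(i',k')$ of type $2$ with $i<i'$ and $k>k',$ then the exchange of $k$ and $k'$ by (M3) would keep $w_1,w_2,w_3$ and lower $w_4.$ Thus we can list these pairs as $(i_1,k_1),(i_2,k_2),\ldots$ with both coordinates weakly increasing.

Remove $i_1,\ldots,i_{s-1}$ from the $x$--indices and $k_1,\ldots,k_{s-1}$ from the $z$--indices. We claim that $i_s$ is the smallest remaining $x$--index in $N_{13},$ and that $k_s$ is the smallest remaining $z$--index greater than $i_s.$ A smaller $x$--index in $N_{13}$ would be loose or lie in a triple of type $1,$ and we could exchange it with $i_s$ by (M0) or (M2). A $z$--index strictly between $i_s$ and $k_s$ would be loose or lie in a triple of type $0,$ and we could exchange it with $k_s$ by (M0) or (M3). These moves keep $w_1$ and lower $w_2,$ which proves the claim. Consequently, one of the lists of $\mu$ and $\mu'$ is an initial segment of the other.
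\smallskip

\emph{Step 2. The two lists are equal.} Suppose that the list of $\mu$ is shorter. Then $\mu$ has a triple of type $0$ or $1.$ Among the indices of $\mu$ which lie outside its triples of type $2,$ let $i$ be the smallest $x$--index in $N_{13}$ and $k$ the largest $z$--index. The next pair in the list of $\mu'$ shows that they exist and that $i<k.$

Assume that $\mu$ has a triple of type $0.$ By (ii), one such triple is of the form $(i_0,j,k).$ The index $i$ is loose or lies in a triple $(i,j',k')$ of type $1.$ We exchange $i$ and $i_0$ by (M0) or (M2). This is allowed, since $(i,j,k)$ is admissible of type $2$ and $(i_0,j',k')$ is admissible of type $0.$

If $\mu$ has no triple of type $0,$ then $z_k$ is loose. By (i), some triple of type $1$ has first entry $i,$ and we exchange its third entry with $k$ by (M0). In both cases $w_1$ drops, a contradiction.
\smallskip

\emph{Step 3. The outer pairs of types $0$ and $1$ agree.} Discard the indices used by the outer pairs of type $2.$ By (i), the first entries of the other triples are the smallest remaining $x$--indices. So they are determined by $\psi(\mu),$ and so is the number $e$ of triples of type $0.$

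Call a $z$--index \emph{large} if it belongs to $N_{13}\cup N_3,$ and \emph{small} otherwise. Triples of type $1$ use only small indices. By (ii), the triples of type $0$ use the $e$ greatest large indices, or all the large indices if there are fewer than $e.$ Again by (ii), the small indices in use are the greatest small ones. Thus the multiset of third entries is determined as well.

It remains to determine the pairing. Suppose that $(i,j,k)$ and $(i',j',k')$ have type $0$ or $1,$ with $i<i'$ and $k>k',$ and that $i'\notin N_{13}$ or $k$ is small. Put $\ell=\min\{i,\beta\}$ and $\ell'=\min\{i',\beta\}.$ Then $\ell\leq\ell'<k'<k,$ and the pairs $(i,k'),(i',k)$ have type $0$ or $1.$ The index $j'$ satisfies (\ref{eq:adm}) for both new pairs, and $j$ satisfies it for at least one. So we reach the new pairs by exchanging the third entries or the first entries. This is a move (M1) if $i'\notin N_{13},$ and a move (M3) or (M2) otherwise. It keeps $w_1,w_2,w_3$ and lowers $w_4,$ a contradiction.

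It follows that the large third entries are paired, in increasing order, with the greatest first entries outside $N_{13},$ and that the other entries are paired in increasing order too.
\smallskip

\emph{Step 4. The middle entries agree.} List all the triples of $\mu$ by increasing outer pair, breaking ties by increasing middle entry. We claim that the middle entry $j$ of each triple $(i,j,k)$ is the smallest $y$--index which satisfies (\ref{eq:adm}) and is left over by the earlier triples.

Suppose that $j'<j$ is such an index. If it is loose, a move (M0) lowers $w_5.$ Otherwise it lies in a triple $(i',j',k')$ with a strictly later outer pair, so $k\leq k'.$ Then $j\in N_2,$ or $\ell(i',k')<j'<j<k\leq k'.$ Hence $(i',j,k')$ is admissible. The exchange of $j$ and $j'$ is a move (M1), (M2) or (M3), and it lowers $w_5.$ Since $w_1,\ldots,w_4$ do not change, the claim follows.

Therefore $\mu$ and $\mu'$ have the same triples, and $\mu=\mu'.$
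\end{proof}

\begin{Lemma}\label{lm:lift}
The binomial of every move lifts to a quadratic relation of $\MR(I).$
\end{Lemma}

\begin{proof}
We begin with an observation. Let $\Phi,\Psi$ be products of two monic minors with the same initial monomial. Suppose that $\Phi\pm\Psi=\pm\Theta$ holds over $\mathbb Z,$ where $\Theta$ is a product of two minors, possibly zero. The leading coefficient of $\Theta$ cannot be $\pm2,$ so the left side is $\Phi-\Psi.$ Thus \emph{such a three-term identity is a lift}.

(M0). The difference $\xi\Delta_\tau-\xi'\Delta_{\tau'},$ where $\xi,\xi'$ are variables from row $r,$ belongs to $I.$ By Theorem~\ref{th:boocher} and the division algorithm, it is a linear combination of products $\xi''\Delta_{\tau''}$ with smaller initial monomials. The grading by rows shows that each $\xi''$ is a variable from row $r.$

(M2). If $\tau$ has type $r\in\{1,2\},$ then two of its columns, say $p$ and $q,$ vanish in row $r.$ Thus $\Delta_\tau=\pm\xi D(p,q),$ where $\xi$ is a variable from row $r$ and $D(p,q)$ is the $2$--minor on the other two rows. For every variable $\xi''$ from row $r,$ the product $\xi''D(p,q)$ is a maximal minor up to sign. So we obtain a lift by multiplying the lift of a move (M0) by $D(p,q).$

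(M3). With the same notation, suppose that $p$ is exchanged with the entry $p'$ of a triple with columns $p',s,s'.$ As the type is kept, column $p'$ also vanishes in row $r.$ Hence the columns $X_p,X_q,X_{p'}$ satisfy
\[
D(p,q)X_{p'}+D(q,p')X_p+D(p',p)X_q=0.
\]
Applying $\xi\det(\,\cdot\,,X_s,X_{s'})$ gives a three-term identity.

(M1). Let $\widetilde X$ be obtained from $X$ by replacing the zeros in the columns outside $N_2$ with new variables, and keep the lexicographic order. A triple of type $0$ also gives the initial monomial of the corresponding minor of $\widetilde X.$ Setting the new variables to zero does not increase initial monomials. So it is enough to find a lift for $\widetilde X.$

If the two minors share two columns, the move is trivial. If they share exactly one, we use the three-term Pl\"ucker relation. Assume that the six columns are distinct. If both middle entries $j,j'$ lie in $N_2,$ then both products are $y_jy_{j'}$ times a product of two $2$--minors on the same four columns. They are equal, or they are linked by the three-term Pl\"ucker relation.

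In the remaining cases, let $V$ be the span of all the products of two minors on complementary subsets of the six columns. We have $\dim V\leq 5,$ since for a generic matrix $V$ is spanned by five standard products. We write a monomial as the word of its letters in the order of the columns. If no column lies in $N_2,$ the initial monomials of the products include
\[
xxyyzz,\quad xxyzyz,\quad xyxyzz,\quad xyxzyz,\quad xyzxyz.
\]
If exactly one column lies in $N_2,$ it is the last one, and they include
\[
xxyzzy,\quad xxzyzy,\quad xyxzzy,\quad xzxyzy,\quad xyzxzy.
\]
In both cases $V$ has a basis of products with distinct initial monomials. Expanding the difference of our two products in this basis gives a lift.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Lemmas~\ref{lm:GB} and~\ref{lm:lift}, Theorem~\ref{th:sagbi} applies to $A=\MR(I)$ and $B=\MR(\ini_<(I)).$ The ring $B$ is normal, since its ideal has a squarefree initial ideal. The lifts have bidegree $(1,1)$ or $(0,2),$ so $I$ is of fiber type. This proves the statements on $\MR(I).$

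The Gr\"obner basis of Lemma~\ref{lm:GB} is bihomogeneous. Hence its elements of bidegree $(0,2)$ form a Gr\"obner basis of the toric ideal of $K[\ini_<(\Delta)t:\Delta].$ Their lifts are relations of $\MF(I),$ and we apply Theorem~\ref{th:sagbi} once more.
\end{proof}

\begin{Corollary}\label{cor:betti}
In the setting of Theorem~\ref{thm:three}, for every $k\geq1,$ the ideals $I^k$ and $(\ini_<(I))^k$ have linear resolutions and the same graded Betti numbers. In particular,
\[
\reg\frac{S}{I^k}=3k-1\quad\text{and}\quad \depth\frac{S}{I^k}=\depth\frac{S}{(\ini_<(I))^k}.
\]
\end{Corollary}

\begin{proof}
If an ideal generated in one degree has a Koszul Rees algebra, then all its powers have linear resolutions \cite{Bl}. This applies to $I$ and to $\ini_<(I).$ The Betti numbers of a linear resolution are determined by the Hilbert function, and the two Hilbert functions agree by Theorem~\ref{thm:three}~(a).
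\end{proof}

\section{Defining equations}
\label{S:Eq}

Theorem~\ref{thm:three} does not extend to four rows.

\begin{Theorem}\label{thm:four}
Let $I$ be the ideal of maximal minors of
\[
X=\begin{pmatrix}
a_{11}&0&d_1&0&0&0\\
0&a_{22}&0&d_2&0&0\\
a_{31}&a_{32}&0&0&d_3&0\\
a_{41}&a_{42}&0&0&0&d_4
\end{pmatrix}.
\]
Then $\MR(I)$ is not defined by quadrics, so it is not Koszul. Moreover, $I$ is not of fiber type, and $I^2$ is not linearly presented.
\end{Theorem}

\begin{proof}
Up to sign, the minors which contain the first two columns include
\begin{align*}
\Delta_{13}&=a_{11}a_{32}d_2d_4, & \Delta_{24}&=a_{22}a_{41}d_1d_3,\\
\Delta_{14}&=a_{11}a_{42}d_2d_3, & \Delta_{23}&=a_{22}a_{31}d_1d_4.
\end{align*}
Therefore $\MJ$ contains
\[
H=a_{31}a_{42}T_{13}T_{24}-a_{32}a_{41}T_{14}T_{23}.
\]
Let $\MJ'$ be generated by the elements of $\MJ$ of bidegrees $(0,\ast)$ and $(1,\ast).$ We claim that $H\notin\MJ'.$

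Define $\sigma:P\to K[a_{ij}]$ as follows. It fixes the $a_{ij}$ and sends the $d_i$ to $0.$ If $\Delta$ contains the first two columns, then $\sigma(T_\Delta)$ is the value of $\Delta$ when all variables equal $1.$ Otherwise $\sigma(T_\Delta)=0.$ Let $\nu$ be the substitution $a_{ij}\mapsto\alpha_i\gamma_j,$ where $\alpha_i,\gamma_j$ are new variables. The substitution
\[
a_{ij}\mapsto \alpha_i\gamma_j,\qquad d_i\mapsto\varepsilon\alpha_i,\qquad t\mapsto(\varepsilon^2\alpha_1\alpha_2\alpha_3\alpha_4\gamma_1\gamma_2)^{-1}
\]
sends $\Delta t$ to $\sigma(T_\Delta)$ if $\Delta$ contains the first two columns, and to a multiple of $\varepsilon$ otherwise. So it maps $\MR(I)$ into $K[\alpha_i^{\pm1},\gamma_j^{\pm1}][\varepsilon].$ Setting $\varepsilon=0,$ we find that $\nu(\sigma(\MJ))=0.$ Since $\nu$ is injective on polynomials of degree at most $1,$ we get $\sigma(\MJ')=0.$ But $\sigma(H)=a_{31}a_{42}-a_{32}a_{41}\neq0,$ which proves the claim.

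All the quadrics of $\MJ$ lie in $\MJ'.$ So do the elements of bidegree $(\ast,1),$ because $I$ is linearly presented by Theorem~\ref{th:boocher}. Hence $\MJ$ is not generated by quadrics, and $I$ is not of fiber type. Finally, if $I^2$ were linearly presented, the $S$--module $\MJ_{(\ast,2)}$ would be generated in bidegrees $(0,2)$ and $(1,2),$ and $H$ would lie in $\MJ'.$
\end{proof}

For the other examples we double the whiskers and add generic rows. For $c\leq r,$ let
\[
X(r,c,g)=\begin{pmatrix}A&B\\0&C\end{pmatrix},\qquad
B=\begin{pmatrix}u_1&v_1&&&\\&&\ddots&&\\&&&u_r&v_r\end{pmatrix},
\]
where $A=(a_{ij})$ is a generic $r\times c$ matrix, $B$ has size $r\times 2r,$ and $C$ is a generic $g\times 2r$ matrix. This is a sparse matrix with $m=r+g$ rows and $c+2r$ columns. Let $\MF_0\subset\MF(I)$ be generated by the elements $\Delta t$ such that $\Delta$ contains the first $c$ columns.

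\begin{Lemma}\label{lm:retract}
The ring $\MF(I)$ has an $\mathbb N$--grading for which the generators $\Delta t$ are homogeneous and the part of degree zero is $\MF_0.$ In particular, $\MF_0$ is an algebra retract of $\MF(I)$ and of $\MR(I).$ If $\MF(I)$ is defined by equations of degree less than $e,$ then so is $\MF_0.$
\end{Lemma}

\begin{proof}
Give weight $0$ to the entries of $A,$ weight $1$ to the other variables of $S,$ and weight $c-m$ to $t.$ The weight of $\Delta t$ is the number of the first $c$ columns which $\Delta$ omits. If we choose weighted homogeneous generators for the defining ideal of $\MF(I),$ those of weight zero define $\MF_0.$
\end{proof}

Let $C_d=\frac{1}{d+1}\binom{2d}{d}$ be the $d$th Catalan number. We need the following fact from Schubert calculus. Over an algebraically closed field, exactly $C_{d-1}$ two-dimensional subspaces of $K^{d+1}$ meet each of $2d-2$ general subspaces of codimension two nontrivially. The number is the degree of the Grassmannian $\Gr(2,d+1).$ The solutions are distinct by \cite{Kl} in characteristic zero, and by \cite{So} in any characteristic.

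\begin{Theorem}\label{thm:catalan}
Let $d\geq 3,$ and let $I$ be the ideal of maximal minors of the $(3d-2)\times(6d-5)$ matrix $X(2d-1,2d-3,d-1).$ Then the defining ideal of $\MF(I)$ has a minimal generator of degree at least $C_d.$ In particular, there is a sparse $7\times 13$ matrix for which $\MF(I)$ is not Koszul.
\end{Theorem}

\begin{proof}
We may assume that $K$ is algebraically closed. By Lemma~\ref{lm:retract}, it is enough to treat $\MF_0.$ Set $r=2d-1.$ Let $A'$ consist of the first $r-2$ rows of $A,$ and $A''$ of the last two. The rows of $\kappa=(-A''(A')^{-1}\mid \mathrm{Id}_2)$ span the left kernel of $A.$ By row operations, the minors of $X$ which contain the first $r-2$ columns are $\det A'$ times the maximal minors of the $(d+1)\times 2r$ matrix $\binom{\kappa B}{C}.$

Let $G$ be the algebra generated by the maximal minors of a generic $(d+1)\times 2r$ matrix $Y=(Y_1|\cdots|Y_r),$ where each block has two columns. Then $\MF_0\cong G/\mathfrak a,$ where $\mathfrak a$ is generated by the forms which vanish at $\binom{\kappa B}{C}.$ Up to the action of $\mathrm{GL}_2,$ the matrix $\kappa$ is general, so the blocks of $\kappa B$ are general singular $2\times 2$ matrices. The forms of $G$ are semi-invariant under $\mathrm{GL}_{d+1}.$ Therefore a form lies in $\mathfrak a$ if and only if it vanishes on
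\[
Z=\{Y:\ \det(\eta Y_1)=\cdots=\det(\eta Y_r)=0\text{ for some }\eta\in K^{2\times(d+1)}\text{ of rank }2\}.
\]

For fixed $\eta,$ these conditions have codimension $r=2d-1,$ while the row space of $\eta$ varies in a projective variety of dimension $2d-2.$ Hence $Z$ is a proper closed subset which is stable under $\mathrm{GL}_{d+1},$ and $\mathfrak a\neq0.$

Let $f\in\mathfrak a$ be nonzero and homogeneous in each column, of degree $e$ in the minors. Fix $i,$ and give general values to the blocks other than $Y_i.$ Then $f$ becomes a nonzero polynomial in the entries of $Y_i,$ and the $2d-2$ conditions $\det(\eta Y_j)=0,$ $j\neq i,$ have $C_{d-1}$ distinct solutions in $\Gr(2,d+1).$ The corresponding quadrics $\det(\eta Y_i)$ are irreducible and pairwise nonproportional, and each divides this polynomial. So $f$ has degree at least $2C_{d-1}$ in each block, and
\[
e\geq\frac{2(2d-1)}{d+1}\,C_{d-1}=C_d.
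\]
Thus $\mathfrak a$ is nonzero and vanishes in degrees less than $C_d.$ Hence $\MF_0$ is not defined by equations of degree less than $C_d.$ For $d=3$ we have $C_d=5.$
\end{proof}

\section{Normality and the Cohen-Macaulay property}
\label{S:CM}

In the next example, the two transversals of four lines give two branches which meet in codimension at least two. This is the obstruction of Hartshorne's connectedness theorem \cite{Ha}, but we give a direct algebraic proof.

\begin{Theorem}\label{thm:six}
Let $I$ be the ideal of maximal minors of the $6\times10$ matrix $X=X(4,2,2).$ Then neither $\MR(I)$ nor $\MF(I)$ satisfies Serre's condition $(S_2).$ In particular, these rings are neither normal nor Cohen-Macaulay.
\end{Theorem}

We first fix some notation. Let $\Omega$ be the field of fractions of $S[t],$ and let $E$ be the quotient of $\Omega^{10}$ by the row space of $X.$ Then $\dim E=4.$ Let $e_1,e_2,p_1,q_1,\ldots,p_4,q_4\in E$ be the images of the unit vectors. The first four rows of $X$ give
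\begin{equation}\label{eq:w}
w_i:=a_{i1}e_1+a_{i2}e_2=-(u_ip_i+v_iq_i),\qquad 1\leq i\leq4.
\end{equation}
We define a volume form $\langle\,\cdot\,\rangle$ on $E$ by appending four rows to $X$ and multiplying the determinant by $t.$ Its values on the ten vectors, which we call brackets, are the elements $\pm\Delta t,$ where $\Delta$ is the minor on the complementary columns. Thus $\MF(I)$ is generated by all the brackets, and $\MF_0$ by those in the $p_i,q_i.$ Let $L$ be the field of fractions of $\MF_0.$

The bracket $\delta=\langle p_1,q_1,p_2,q_2\rangle$ is nonzero, since the complementary submatrix is block triangular with invertible diagonal blocks. All coordinates will refer to the basis $p_1,q_1,p_2,q_2.$ Let $M=\left(\begin{smallmatrix}M_1&M_3\\M_2&M_4\end{smallmatrix}\right),$ with $2\times2$ blocks, be the matrix whose columns are the coordinates of $p_3,q_3,p_4,q_4.$ By Cramer's rule, $L$ is generated over $K$ by $\delta$ and the entries of $M.$ Let $\Pi_i$ be the span of $p_i,q_i.$ When the four blocks are invertible, $\Pi_3$ and $\Pi_4$ are the graphs of the isomorphisms
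\[
\varphi=M_2M_1^{-1},\qquad \varphi'=M_4M_3^{-1}
\]
from $\Pi_1$ to $\Pi_2.$

\begin{Lemma}\label{lm:generic}
The element $\delta$ and the $16$ entries of $M$ are algebraically independent over $K.$ The characteristic polynomial of $\varphi^{-1}\varphi'$ is irreducible over $L.$
\end{Lemma}

\begin{proof}
Take any matrix $M^0$ over $\overline K$ with invertible blocks, and use it to define $p_i,q_i,\Pi_i,\varphi,\varphi'$ in $\overline K^4$ as above. Let $e_1\in\Pi_1$ be an eigenvector of $\varphi^{-1}\varphi'$ with eigenvalue $\lambda_0,$ and let $e_2=\varphi(e_1).$ Then
\[
e_1\in\Pi_1,\qquad e_2\in\Pi_2,\qquad e_1+e_2\in\Pi_3,\qquad e_1+\lambda_0e_2\in\Pi_4.
\]
This gives four independent linear relations among the ten vectors, with the zero pattern of the first four rows of $X.$ We complete them to a basis of the six-dimensional space of relations. Using the first two, we arrange that the two new relations do not involve $e_1,e_2.$ This is a specialization of $X$ at which $\delta/t\neq0$ and $M$ takes the value $M^0.$ Hence the entries of $M$ are algebraically independent. They do not involve $t,$ while $\delta$ does, so the first statement follows.

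Set $N=\varphi^{-1}\varphi'.$ Since $M_4=\varphi NM_3,$ the field $L$ is generated by $\delta$ and the entries of $M_1,M_2,M_3,N.$ These $17$ elements are therefore algebraically independent. The polynomial $(z-N_{11})(z-N_{22})-N_{12}N_{21}$ is then irreducible in $L[z]$ by Gauss's lemma.
\end{proof}

Let $[ij]$ be the $2$--minor of $A$ on the rows $i,j,$ and consider the cross-ratio
\[
\lambda=\frac{[14][23]}{[13][24]}.
\]

\begin{Lemma}\label{lm:cross}
The element $\lambda$ is algebraic of degree $2$ over $L.$ There is a $4\times4$ matrix $\theta$ over $L$ such that $\theta e_1=\lambda e_1$ and $\theta e_2=\lambda e_2.$
\end{Lemma}

\begin{proof}
By (\ref{eq:w}), $w_i$ is a nonzero vector of $\Pi_i,$ and
\[
[12]w_3=[32]w_1+[13]w_2,\qquad [12]w_4=[42]w_1+[14]w_2.
\]
Hence $\varphi(w_1)=\frac{[13]}{[32]}w_2$ and $\varphi'(w_1)=\frac{[14]}{[42]}w_2.$ It follows that $\varphi^{-1}\varphi'(w_1)=\lambda w_1$ and $\varphi'\varphi^{-1}(w_2)=\lambda w_2.$ The first equality and Lemma~\ref{lm:generic} give $[L(\lambda):L]=2.$ Let $\theta$ act as $\varphi^{-1}\varphi'$ on $\Pi_1$ and as $\varphi'\varphi^{-1}$ on $\Pi_2.$ Since $[12]\neq0,$ the vectors $e_1,e_2$ lie in the span of $w_1,w_2,$ on which $\theta$ is multiplication by $\lambda.$
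\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Let $F$ and $R$ be the localizations of $\MF(I)$ and $\MR(I)$ at $\MF_0\setminus\{0\}.$ They are finitely generated domains over $L,$ and it is enough to show that they do not satisfy $(S_2).$ If a Noetherian domain $D$ satisfies $(S_2),$ its nonzero proper principal ideals are unmixed. Hence, for a fraction $a/b\notin D,$ the ideal $D:_D(a/b)=(b):a$ has height $1.$ We will show that this fails for $\lambda.$

By Lemma~\ref{lm:retract}, there is an $L$--algebra homomorphism $R\to L.$ If $\lambda$ belonged to $R,$ its image would be a root in $L$ of an irreducible quadratic polynomial. Thus $\lambda\notin R,$ and so $\lambda\notin F.$
\smallskip

\emph{The fiber ring.} By Cramer's rule, $F$ is generated over $L$ by the eight coordinates of $e_1$ and $e_2.$ They have positive weight in the grading of Lemma~\ref{lm:retract}, so they generate a maximal ideal $\mathfrak n.$ The vectors $e_1,e_2$ are nonzero, since $w_1,w_2$ are independent. By Lemma~\ref{lm:cross}, we have $\lambda\mathfrak n\subseteq\mathfrak n.$ Thus $\lambda$ lies in the field of fractions of $F,$ and $F:_F\lambda=\mathfrak n.$

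Give degrees $(1,0)$ and $(0,1)$ to the two columns of $A,$ degree $(-1,-1)$ to $t,$ and degree zero to the other variables. Then $L$ lies in degree zero, and the coordinates of $e_1$ and $e_2$ have degrees $(-1,0)$ and $(0,-1).$ So a nonzero coordinate of $e_1$ and a nonzero coordinate of $e_2$ are algebraically independent over $L.$ Consequently, $\height\mathfrak n=\dim F\geq2.$
\smallskip

\emph{The Rees algebra.} The ring $S$ has $32$ variables, and $L$ has transcendence degree $17$ over $K.$ Hence $\dim R=33-17=16.$ The $L$--algebra $R$ is generated by the coordinates of $e_1,e_2$ and the entries of $A,B,C.$

Let $\mathfrak c=R:_R\lambda.$ It contains $\mathfrak n.$ Since $p_i,q_i$ are independent vectors with coordinates in $L,$ equation (\ref{eq:w}) shows that $u_i,v_i\in\mathfrak nR\subseteq\mathfrak c.$ Clearly $[13][24]\in\mathfrak c.$ As $\lambda^2\in L+L\lambda,$ we also have $[14][23]\in\mathfrak c.$

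Therefore $R/\mathfrak c$ is generated over $L$ by the entries of $A$ and $C.$ The eight entries of $A$ satisfy the two coprime equations $[13][24]=[14][23]=0.$ Each row of $C$ is a linear relation among $p_1,q_1,\ldots,p_4,q_4,$ so its eight entries satisfy four independent linear equations over $L.$ Thus
\[
\dim R/\mathfrak c\leq 6+4+4=14,
\]
and $\height\mathfrak c\geq2.$
\end{proof}

Together with Remark~\ref{rem:pad} and the known case $m\leq2,$ our theorems give the following answer to the conjecture.

\begin{Corollary}\label{cor:final}
Let $K$ be any field. The algebras $\MR(I)$ and $\MF(I)$ are normal, Cohen-Macaulay and Koszul for all sparse matrices with $m$ rows if and only if $m\leq3.$ For every $m\geq 7,$ each of these properties fails for each of the two algebras for some sparse matrix with $m$ rows.
\end{Corollary}

\section{Open Problems}
\label{S:Open}

The bound $m\leq 3$ is sharp for the Koszul property of $\MR(I),$ for fiber type, and for linear resolutions of the powers. For the other properties, taken one at a time, we have not found the smallest number of rows at which they fail.

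\begin{Question}
Are $\MR(I)$ and $\MF(I)$ normal and Cohen-Macaulay for all sparse matrices with four or five rows? Is $\MF(I)$ Koszul whenever $m\leq 6$?
\end{Question}

By Theorem~\ref{thm:catalan}, the equations of $\MF(I)$ can have degree exponential in $m.$ We do not know the true order of growth.

\begin{Question}
For fixed $m,$ what is the supremum of the degrees of the minimal equations of $\MF(I)$?
\end{Question}

A sparse matrix is encoded by the bipartite graph of its nonzero entries. Closed graphs are characterized by a list of forbidden induced subgraphs, and Theorem~\ref{thm:four} provides a first obstruction for an analogous list here.

\begin{Problem}
Characterize the bipartite graphs for which $\MR(I)$ is Koszul, and those for which all the powers of $I$ have linear resolutions.
\end{Problem}

\begin{thebibliography}{99}

\bibitem{Bl} S. Blum, \emph{Subalgebras of bigraded Koszul algebras}, J. Algebra \textbf{242} (2001), 795--809.

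\bibitem{Bo} A. Boocher, \emph{Free resolutions and sparse determinantal ideals}, Math. Res. Lett. \textbf{19} (2012), 805--821.

\bibitem{BCV} W. Bruns, A. Conca, M. Varbaro, \emph{Maximal minors and linear powers}, J. Reine Angew. Math. \textbf{702} (2015), 41--53.

\bibitem{BV} W. Bruns, U. Vetter, \emph{Determinantal rings}, Lecture Notes in Math. \textbf{1327}, Springer, 1988.

\bibitem{CDF} E. Celikbas, E. Dufresne, L. Fouli, E. Gorla, K.-N. Lin, C. Polini, I. Swanson, \emph{Rees algebras of sparse determinantal ideals}, arXiv:2101.03222.

\bibitem{CHV} A. Conca, J. Herzog, G. Valla, \emph{Sagbi bases with applications to blow-up algebras}, J. Reine Angew. Math. \textbf{474} (1996), 113--138.

\bibitem{EH} D. Eisenbud, C. Huneke, \emph{Cohen-Macaulay Rees algebras and their specialization}, J. Algebra \textbf{81} (1983), 202--224.

\bibitem{ERT} V. Ene, G. Rinaldo, N. Terai, \emph{Powers of binomial edge ideals with quadratic Gr\"obner bases}, Nagoya Math. J. \textbf{246} (2022), 233--255.

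\bibitem{GM} M. Giusti, M. Merle, \emph{Singularit\'es isol\'ees et sections planes de vari\'et\'es d\'eterminantielles II}, in: Algebraic Geometry (La R\'abida, 1981), Lecture Notes in Math. \textbf{961}, Springer, 1982.

\bibitem{Ha} R. Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math. \textbf{84} (1962), 497--508.

\bibitem{KM} W. van der Kallen, P. Magyar, \emph{The space of triangles, vanishing theorems, and combinatorics}, J. Algebra \textbf{222} (1999), 17--50.

\bibitem{Kl} S. L. Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974), 287--297.

\bibitem{Ma} P. Magyar, \emph{Borel-Weil theorem for configuration varieties and Schur modules}, Adv. Math. \textbf{134} (1998), 328--366.

\bibitem{RS} R. Ramkumar, A. Sammartano, \emph{On Rees algebras of $2$-determinantal ideals}, arXiv:2210.12668.

\bibitem{So} F. Sottile, \emph{Elementary transversality in the Schubert calculus in any characteristic}, Michigan Math. J. \textbf{51} (2003), 651--666.

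\bibitem{St} B. Sturmfels, \emph{Gr\"obner bases and convex polytopes}, University Lecture Series \textbf{8}, Amer. Math. Soc., 1996.

\end{thebibliography}

\end{document}
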